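\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm,enumitem,epigraph}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\open}{open}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Sub}{Sub}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catM}{\mathscr{M}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catQ}{\mathscr{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
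\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbone}{\mathbbm{1}}
\newcommand{\sbull}{{\scriptscriptstyle\bullet}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\rH^{\sbull\sbull}}
\newcommand{\Db}{\mathrm{D}_b}
\newcommand{\Kb}{\mathrm{K}_b}
\newcommand{\perm}{\mathsf{perm}}
\newcommand{\xreg}{x_{\mathrm{reg}}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{recollection}[theorem]{Recollection}
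\newtheorem{notation}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title[The spectrum of permutation modules]{The spectrum of permutation modules: a proof from the top cells of a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez and Miller proved that the Balmer spectrum of permutation modules, for a finite group over any commutative ring, is the projective spectrum of a cohomology ring twisted by the regular representation sphere. We give a short proof at the level of chains. It needs no prior knowledge of the points of the spectrum. Beyond the basic formalism of tensor-triangular geometry, it uses only the theorem of Benson--Carlson--Rickard over a field. The main step is a nilpotence argument, valid over every ring, which handles modular fixed points and residue fields together.
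\end{abstract}

\maketitle

\epigraph{\textit{Simplify, simplify.}}{H. D. Thoreau, \textit{Walden}}

\section*{Introduction}

Let $G$ be a finite group and $k$ a commutative ring. The tensor-triangulated category
\[\catK(G;k)=\Kb(\perm(G;k))^\natural\]
is the idempotent-completed homotopy category of bounded complexes of finitely generated permutation $kG$-modules. Its unit has graded endomorphism ring $k$, which is too small to describe the Balmer spectrum. One remedies this by admitting maps from the unit to other invertible objects. Let $\xreg$ be the reduced cellular chain complex of the one-point compactification of $\bbC G\cong\bbR G^{\oplus2}$. The \emph{reduced twisted cohomology ring} is the bigraded ring
\[\tH(G;k)=\bigoplus_{s\in\bbZ,\,n\in\bbN}\Hom_{\catK(G;k)}(\bbone,\xreg^{\otimes n}[s]).\]
We call $n$ the \emph{twist}. The space $\Proj(\tH(G;k))$ consists of the bihomogeneous primes that do not contain all elements of positive twist.

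\subsection*{Earlier descriptions of the spectrum}
Over a field, Balmer--Gallauer \cite{BG25} found the points of the spectrum by means of a conservativity theorem for big categories. They then obtained the topology from elementary abelian subquotients, where they introduced twisted cohomology. Miller \cite{Mil25} developed twisted cohomology for $p$-groups. G\'omez \cite{Gom25} and Dubey--G\'omez \cite{DG25} studied Noetherian base rings through their residue fields.

G\'omez--Miller \cite{GM26b} recently showed that the one ring $\tH(G;k)$ describes the spectrum for all $G$ and $k$. Their proof starts from the classification of points in \cite{BG25,Gom25} and from Lau's theorem on lattices \cite{Lau23}. It establishes injectivity of the comparison map first in prime characteristic, and then for Noetherian rings by a Bockstein spectral sequence for the twisted ring. The topology comes from finite generation and a theorem of Sanders \cite{San25}. The general case follows by taking limits of spectra \cite{Gal18}.

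\begin{question*}
Can the theorem be proved directly from the complex $\xreg$, without first classifying the points?
\end{question*}

\subsection*{Main results}
We show that it can, and recover the whole of \cite[Theorem A]{GM26b}. A subgroup of $G$ is \emph{singular} if it is trivial or is a $p$-group for a prime $p\notin k^\times$. Write $\Sub_\Phi(G)$ for the set of these subgroups. The opens $U(H)$ and the primes $\catM(\frakm;H)$ are defined in Constructions \ref{cons:sphere} and \ref{cons:F}.

\begin{mainthm}[G\'omez--Miller]\label{thm:A}
Let $G$ be a finite group and $k$ a commutative ring.
\begin{enumerate}
\item The comparison map $\comp_G\colon\Spc(\catK(G;k))\to\Spec^h(\tH(G;k))$ is an open immersion with image $\Proj(\tH(G;k))$.
\item The opens $U(H)$, for $H\in\Sub_\Phi(G)$, cover the spectrum, and the untwisted comparison map of each $\catK(G;k)|_{U(H)}$ is a homeomorphism. With its sheaf of graded endomorphism rings, the spectrum is a Dirac scheme in the sense of \cite{HP25}.
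\item If $k$ is local with maximal ideal $\frakm$, this cover separates the closed points. They are the primes $\catM(\frakm;H)$ with $H\in\Sub_\Phi(G)$, they depend only on the conjugacy class of $H$, and $\catM(\frakm;H)\in U(K)$ if and only if $H$ and $K$ are conjugate.
\end{enumerate}
\end{mainthm}

The next statement takes the place of the classification of points. Here $\Weyl GH=N_G(H)/H$, and $\langle-\rangle$ denotes the thick $\otimes$-ideal generated by an object.

\begin{mainthm}\label{thm:B}
Let $\catP\in\Spc(\catK(G;k))$ lie over $\frakp\in\Spec(k)$, and let $p$ be the characteristic of $k(\frakp)$. Let $H$ be minimal among the $p$-subgroups with $\catP\in U(H)$, and let
\[F\colon\catK(G;k)\to\Db(k(\frakp)(\Weyl GH))\]
be the functor of modular $H$-fixed points over $k(\frakp)$. If $Y\in\catP$ and $FX\in\langle FY\rangle$, then $X\in\catP$.
\end{mainthm}

\subsection*{Why the top cells?}
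In the regular representation, enlarging a subgroup strictly shrinks its fixed space. The top cells of the $H$-fixed sphere therefore have stabilizer exactly $H$. So in a high tensor power of its chain complex, the Weyl group acts freely in a long range of degrees below the top. In that range, cocycles and coboundaries of $\Weyl GH$ lift to $G$-invariant chains. Lifting coboundaries proves Theorem \ref{thm:B}, and lifting cocycles supplies enough elements of $\tH(G;k)$ to tell primes apart. Injectivity follows for all rings at once. Noetherian rings enter only in one application of Nakayama's lemma, which gives both the image and the topology.

\subsection*{Sources of the ideas}
The forerunner morphisms are due to Miller and G\'omez--Miller \cite{Mil25,GM26a}, following \cite{BG25}. Lemma \ref{lem:finite} is the one-twist case of the argument in \cite[Appendix A]{GM26b}. The transfer in Proposition \ref{prop:lift} adapts the lifting argument of \cite[Section 6]{GM26b}, which in turn follows \cite{Mil25}. Lemma \ref{lem:BH} goes back to Benson--Habegger \cite{BH87}, and the use of Nakayama's lemma follows \cite[Proposition 2.7]{Lau23}. Nilpotence on Koszul objects is used for modular fixed points in \cite{BG25}, and nilpotence over residue fields is a theme of Hopkins, Neeman and Thomason, see \cite{Tho97}. The passage from nilpotence to primes is Balmer's \cite{Bal18}. We prove each of these steps in the form we need. Our contribution is the direct proof of Propositions \ref{prop:cover} and \ref{prop:nil} over an arbitrary ring, and the shorter route to Theorem \ref{thm:A} that they allow.

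\subsection*{Organization}
Section \ref{sec:tt} lists the background. Section \ref{sec:cover} constructs the open cover. Section \ref{sec:inj} proves Theorem \ref{thm:B} and injectivity. Section \ref{sec:top} determines the image and the topology, and completes the proof of Theorem \ref{thm:A}.

\section{Tensor-triangular geometry and group cohomology}\label{sec:tt}

Complexes are graded homologically. We write $f\otimes X$ for $f\otimes\mathrm{id}_X$, and say that $f$ \emph{kills} $X$ if this map is zero. We set $\open(f)=\supp(\cone(f))^c$. It consists of the primes $\catP$ such that $f$ becomes invertible modulo $\catP$.

\begin{recollection}\label{rec:tt}
Let $\catK$ be an essentially small rigid tt-category.
\begin{enumerate}
\item The space $\Spc(\catK)$ is spectral, and is unchanged by idempotent completion. Supports of objects are constructible and form a basis of closed sets. The closed points are the minimal primes. We have $\supp(X)\subseteq\supp(Y)$ if and only if $X\in\langle Y\rangle$. See \cite{Bal05,Bal07}.
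\item The objects killed by some tensor power of a given morphism $f$ form a thick $\otimes$-ideal. If $f\colon\bbone\to L$ with $L$ invertible, this ideal is $\langle\cone(f)\rangle$. See \cite[Section 2]{Bal10}.
\item For $f\colon\bbone\to L$ with $L$ invertible, the unit of $\catK|_{\open(f)}=(\catK/\langle\cone(f)\rangle)^\natural$ has graded endomorphism ring $\varinjlim_m\Hom_\catK^\sbull(\bbone,L^{\otimes m})$, the colimit being taken along $f$. This is central localization \cite{Bal10,DS14}. It holds because the transition maps have cones in $\langle\cone(f)\rangle$, while $\varinjlim_m\Hom^\sbull_\catK(-,L^{\otimes m})$ vanishes on that ideal by (b).
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:BCR}
Let $W$ be a finite group and $\kappa$ a field. By \cite{BCR97,BIK11}, in the form of \cite[Proposition 8.5]{Bal10}, the comparison map $\Spc(\Db(\kappa W))\to\Spec^h(\rH^\sbull(W;\kappa))$ is a homeomorphism. Hence for every $T\in\Db(\kappa W)$ there are homogeneous classes $\zeta_1,\dots,\zeta_r$ with
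\[\supp(T)=\supp(\cone(\zeta_1)\otimes\dots\otimes\cone(\zeta_r)).\]
\end{recollection}

\begin{recollection}\label{rec:free}
Let $\Lambda$ be a commutative ring and $J$ a bounded complex of $\Lambda W$-modules that is free in degrees $\geq-s$. Then the natural map
\[\rH_{-s}(J^W)\to\rH^s(W;J)=\Hom_{\mathrm{D}(\Lambda W)}(\Lambda,J[s])\]
is bijective. This follows from the hypercohomology spectral sequence, as free modules have no higher cohomology.
\end{recollection}

\begin{lemma}\label{lem:BH}
Let $\kappa$ be a residue field of $k$, and let $\zeta\in\rH^\sbull(W;\kappa)$ be homogeneous. Then $c\,\zeta^e$ comes from $\rH^\sbull(W;k)$ for some $c\in\kappa^\times$ and $e\geq1$.
\end{lemma}
\begin{proof}
In characteristic zero, $\rH^\sbull(W;\kappa)=\kappa$ and the claim is clear. In characteristic $p$, let $q$ be the $p$-part of $|W|$. Write $\zeta^2=\sum\lambda_i\zeta_i$ with $\lambda_i\in\kappa$ and $\zeta_i\in\rH^\sbull(W;\bbF_p)$ of even degree. Then $\zeta^{2q}=\sum\lambda_i^q\zeta_i^q$. We may clear denominators, so it suffices to lift each $\zeta_i^q$ to $\bbZ$.

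The obstruction to lifting a class from $\bbZ/p^j$ to $\bbZ/p^{j+1}$ is a derivation with values in $\rH^\sbull(W;\bbF_p)$, so it vanishes on $p$th powers of even classes. Thus $\zeta_i^q$ lifts to a class modulo $pq$. The integral Bockstein $b$ of this lift is annihilated by $pq$ and by $|W|$, hence by $q$. The integral Bockstein of $\zeta_i^q$ is therefore $qb=0$.
\end{proof}

\section{Forerunners and the open cover}\label{sec:cover}

From now on, $G$ is a finite group and $k$ is any commutative ring.

\begin{notation}
Idempotent completion changes none of the spaces, rings or localizations in Theorem \ref{thm:A}, so we work in the rigid tt-category $\catK=\Kb(\perm(G;k))$. Every module comes with a basis permuted by $G$, and tensor products carry the product basis. A chain map $\bbone\to Y$ is an invariant $0$-cycle, and $\Hom_\catK(\bbone,Y[s])=\rH_{-s}(Y^G)$. We abbreviate $x=\xreg$.
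\end{notation}

\begin{construction}\label{cons:sphere}
Let $V=\bbC G$, and fix a finite pointed $G$-CW structure on $S^V$ \cite{Ill83}. The cells other than the base point, oriented compatibly with $G$, form the basis of $x$. For $H\leq G$, the cells fixed by $H$ span the subcomplex $x_H=\tilde C(S^{V^H};k)$. This sphere has dimension $d_H=2[G:H]$. Since $d_K<d_H$ for $K>H$,
\begin{equation}\label{eq:top}
\text{every cell of $x_H$ of degree $d_H$ has stabilizer exactly $H$.}
\end{equation}
Let $\omega_H\in x_H$ be the fundamental cycle for the complex orientation. The map $\omega_H\colon k[d_H]\to x_H$ is a homotopy equivalence of complexes of $k$-modules, and $\sigma\omega_H=\omega_{\sigma H\sigma^{-1}}$ for $\sigma\in G$. Summing over the distinct conjugates of $H$ gives an invariant cycle, the \emph{forerunner}
\[\iota_H=\sum_{H'=_GH}\omega_{H'}\colon\bbone\to x[-d_H].\]
We set
\[U(H)=\open(\iota_H),\qquad C_{\leq H}=\bigotimes_{K\leq H}\cone(\iota_K),\qquad C_{<H}=\bigotimes_{K<H}\cone(\iota_K).\]
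\end{construction}

\begin{proposition}\label{prop:cover}
For every $H\leq G$ we have $\Res^G_HC_{\leq H}=0$. Hence $k(G/H)\otimes C_{\leq H}=0$, and in particular $C_{\leq G}=0$.
\end{proposition}
\begin{proof}
We induct on $|H|$ and work over the group $H$. Put $C=C_{<H}$. We must show that $\iota_H\otimes C$ is invertible.

For $K<H$, the object $C_{\leq K}$ is a tensor factor of $C$, so $k(H/K)\otimes C\cong\Ind_K^H\Res_KC=0$. Let $y\subseteq x$ be an $H$-stable subcomplex spanned by cells. The terms of $y/(y\cap x_H)$ are sums of such modules $k(H/K)$. Therefore the inclusion $y\cap x_H\to y$ becomes invertible after tensoring with $C$. Taking $y=x$, and noting that $H$ acts trivially on $x_H$, we see that $\omega_H\otimes C\colon C\to x[-d_H]\otimes C$ is invertible.

Now take $y=\sum x_{H'}$, where $H'$ runs over the $G$-conjugates of $H$ other than $H$. It contains the cycle $\iota_H-\omega_H$. By \eqref{eq:top}, the complex $y\cap x_H$ lies in degrees $<d_H$, so its inclusion into $x_H\simeq k[d_H]$ is null-homotopic. Hence the inclusion $y\to x$ kills $C$, and $\iota_H\otimes C=\omega_H\otimes C$.
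\end{proof}

\begin{recollection}\label{rec:comp}
By Proposition \ref{prop:cover}, every prime lies in some $U(H)$. So $x$ is a shift of $\bbone$ modulo every prime, and the cone of $x^*\otimes x\to\bbone$ has empty support. Thus $x$ is invertible. The symmetry of $x\otimes x$ is then a scalar, and this scalar is $1$ because $\Res^G_1x\simeq k[2|G|]$. Consequently
\[R\coloneqq\tH(G;k)\]
is commutative up to the Koszul sign of the shift $s$. The comparison map of \cite{Bal10,DS14} is the continuous map $\comp=\comp_G\colon\Spc(\catK)\to\Spec^h(R)$ characterized by
\[f\notin\comp(\catP)\iff\catP\in\open(f)\qquad\text{for homogeneous }f\in R.\]
Here and below, homogeneity refers to both gradings. Since $\iota_H$ has twist one, $\comp$ takes values in the open subset $\Proj(R)$.
\end{recollection}

\begin{definition}\label{def:type}
Let $\frakp\in\Spec(k)$, let $p$ be the characteristic of $k(\frakp)$, and let $H$ be a $p$-subgroup of $G$. For $p=0$ this means $H=1$. A prime $\catP$ has \emph{type} $(\frakp,H)$ if
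\[k\cap\comp(\catP)=\frakp,\qquad\catP\in U(H),\qquad\catP\notin U(K)\text{ for all }K<H.\]
These conditions depend only on $\comp(\catP)$. Note that $H$ is singular.
\end{definition}

\begin{lemma}\label{lem:type}
Every prime has a type. In particular, the $U(H)$ with $H\in\Sub_\Phi(G)$ cover $\Spc(\catK)$.
\end{lemma}
\begin{proof}
Put $\frakp=k\cap\comp(\catP)$, and let $S$ be a Sylow $p$-subgroup. The scalar $[G:S]\notin\frakp$ is invertible modulo $\catP$ and factors through $k(G/S)$. So $k(G/S)\notin\catP$, and Proposition \ref{prop:cover} gives $C_{\leq S}\in\catP$. Hence $\catP\in U(H)$ for some $H\leq S$. Take a minimal such $H$.
\end{proof}

\section{Injectivity over an arbitrary base}\label{sec:inj}

In this section we fix $\frakp$, $p$ and $H$ as in Definition \ref{def:type}, and we put $\kappa=k(\frakp)$ and $W=\Weyl GH$.

\begin{construction}\label{cons:F}
We recall the Brauer construction \cite{Bro85}, or modular fixed points \cite{BG25}. A map $kA\to kB$ of permutation modules is a $G$-invariant matrix indexed by $B\times A$. Keep the entries indexed by $B^H\times A^H$, and map them to $\kappa$. This respects composition, because nontrivial $H$-orbits have size divisible by $p$. It respects tensor products, because $(A\times B)^H=A^H\times B^H$. We obtain a tt-functor
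\[F=F_{\frakp,H}\colon\catK\to\Db(\kappa W),\qquad kA\mapsto\kappa A^H.\]
We also write $F$ for its effect on complexes and on invariant chains. For example, $Fx=x_H\otimes_k\kappa$. The kernel $\catM(\frakp;H)$ of $F$ is prime by the K\"unneth formula, and it is unchanged when $H$ is conjugated.
\end{construction}

\subsection{Nilpotence}
Nilpotence of a cycle can be tested without regard to the differential.

\begin{lemma}\label{lem:degree}
Let $g\colon\bbone\to Z$ be a chain map, and let $C\in\catK$. If the module map $g_0\colon k\to Z_0$ kills $C$, then some tensor power of $g$ kills $C$.
\end{lemma}
\begin{proof}
The map $g$ lands in the subcomplex $Z_{\leq0}$. The triangle $Z_{<0}\to Z_{\leq0}\to Z_0$ shows that $g\otimes C$ factors through a map $h\colon C\to Z_{<0}\otimes C$. Applying $h$ repeatedly, we factor $g^{\otimes m}\otimes C$ through a map $C\to(Z_{<0})^{\otimes m}\otimes C$. For large $m$, these two complexes lie in disjoint degrees.
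\end{proof}

\begin{proposition}\label{prop:nil}
Let $\catP$ have type $(\frakp,H)$, and let $f\colon\bbone\to Y$ satisfy $Ff=0$ in $\Db(\kappa W)$. Then there are $C\notin\catP$ and $m\geq1$ such that $f^{\otimes m}\otimes C=0$ in $\catK/\catP$.
\end{proposition}
\begin{proof}
The forerunner $\iota_H$ is a cycle in the subcomplex
\[z=\sum_{H'=_GH}x_{H'}[-d_H]\subseteq x[-d_H],\]
which lies in degrees $\leq0$. Choose $n\geq1$ such that $Y$ lies in degrees $<n$, and set
\[g=f\otimes\iota_H^{\otimes n}\colon\bbone\to Z\coloneqq Y\otimes z^{\otimes n}.\]
A basis element of $Z$ of degree $i\geq0$ has a tensor factor in $z_0$. By \eqref{eq:top}, its orbit is isomorphic to $G/K$ for some $K\leq H$. Now $(G/H)^H=W$, while $(G/K)^H$ is empty for $K<H$. So for $i\geq0$, the module $FZ_i$ is free over $\kappa W$, and the map
\[F\colon Z_i^G\to(FZ_i)^W\]
has a simple description. It sends the sums over the orbits $G/H$ bijectively to a $\kappa$-basis, and it sends the other orbit sums to zero.

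As $Fg=0$ in $\Db(\kappa W)$, Recollection \ref{rec:free} shows that $Fg=\partial\bar u$ for some $\bar u\in(FZ_1)^W$. Clearing denominators, we find $c\in k\setminus\frakp$ and $u\in Z_1^G$ with $Fu=c\bar u$. The cycle $g'=cg-\partial u$ is homotopic to $cg$, and $Fg'=0$ as a chain. Hence the coefficients $r_1,\dots,r_l$ of $g'$ on the orbits $G/H$ all belong to $\frakp$. Put
\[C=C_{<H}\otimes\cone(r_1)\otimes\dots\otimes\cone(r_l).\]
By the definition of type, no factor of $C$ lies in $\catP$. So $C\notin\catP$.

The module map $g'_0$ is a sum of multiples of the $r_j$ and of maps that factor through $k(G/K)$ with $K<H$. Each $r_j$ kills $\cone(r_j)$, and $k(G/K)\otimes C_{<H}=0$ by Proposition \ref{prop:cover}. Thus $g'_0$ kills $C$. By Lemma \ref{lem:degree}, some tensor power of $cg$ kills $C$. Compose with $z\to x[-d_H]$, and use that $c$ and $\iota_H\colon\bbone\to x[-d_H]$ are invertible in $\catK/\catP$.
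\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The prime $\catP$ has type $(\frakp,H)$. Replacing $X$ and $Y$ by $X\oplus X[1]$ and $Y\oplus Y[1]$ if necessary, we may assume that they lie in $\catK$. Complete the evaluation map to a triangle
\[Y^*\otimes Y\to\bbone\xrightarrow{\ \xi\ }Q.\]
Then $\xi$ kills $Y$, because evaluation becomes split surjective after tensoring with $Y$. Also, $\xi$ is invertible in $\catK/\catP$, because $Y\in\catP$. Since $FX\in\langle FY\rangle$, Recollection \ref{rec:tt}(b) gives $F(\xi^{\otimes n}\otimes X)=0$ for some $n$.

Let $\eta_X\colon\bbone\to X\otimes X^*$ be the coevaluation. By adjunction, $F(\xi^{\otimes n}\otimes\eta_X)=0$. Apply Proposition \ref{prop:nil} and cancel $\xi$. We get $\eta_X^{\otimes m}\otimes C=0$ in $\catK/\catP$ for some $C\notin\catP$. This map is adjoint to the identity of $X^{\otimes m}\otimes C$. So $X^{\otimes m}\otimes C\in\catP$, and hence $X\in\catP$.
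\end{proof}

\subsection{Lifting cohomology classes}
The same range of free modules lets us lift cocycles.

\begin{proposition}\label{prop:lift}
For every homogeneous $\zeta\in\rH^\sbull(W;\kappa)$, there are a homogeneous $f\in R$ and $e\geq1$ with $F\cone(f)\cong\cone(\zeta^e)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:BH}, some $c\,\zeta^e$ with $c\in\kappa^\times$ is the image of a class $\theta\in\rH^s(W;k)$. Take $n>s$ and $J=(x_H[-d_H])^{\otimes n}$. The map $\omega_H^{\otimes n}\colon k\to J$ is a quasi-isomorphism of complexes of $kW$-modules. A basis element of $J$ of degree $\geq-s$ has a tensor factor of degree zero, so its stabilizer in $G$ is exactly $H$ by \eqref{eq:top}. By Recollection \ref{rec:free}, the class $\theta$ is represented by an $N_G(H)$-invariant cycle $\gamma\in J_{-s}$.

The sum
\[f=\sum_{\sigma\in G/N_G(H)}\sigma\gamma\]
is a $G$-invariant cycle in $(x[-d_H])^{\otimes n}$, so it defines a homogeneous element of $R$. For $\sigma\notin N_G(H)$, the basis elements occurring in $\sigma\gamma$ have stabilizer $\sigma H\sigma^{-1}$ and are not fixed by $H$. Hence $Ff$ is the image of $\gamma$ in $J\otimes_k\kappa$. Under the quasi-isomorphism $\kappa\to J\otimes_k\kappa$, it corresponds to $c\,\zeta^e$.
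\end{proof}

\begin{theorem}\label{thm:inj}
The map $\comp\colon\Spc(\catK)\to\Proj(R)$ is injective.
\end{theorem}
\begin{proof}
Suppose $\comp(\catP)=\comp(\catQ)$. By Lemma \ref{lem:type}, the two primes have a common type $(\frakp,H)$. Let $X\in\catK$. Recollection \ref{rec:BCR} and Proposition \ref{prop:lift} provide homogeneous $f_1,\dots,f_r\in R$ such that $Y=\bigotimes_i\cone(f_i)$ satisfies $\supp(FY)=\supp(FX)$. Then $\langle FX\rangle=\langle FY\rangle$, and Theorem \ref{thm:B} gives
\[X\in\catP\iff Y\in\catP\iff f_i\notin\comp(\catP)\text{ for some }i.\]
The same holds for $\catQ$. Therefore $\catP=\catQ$.
\end{proof}

\section{The image and the topology}\label{sec:top}

It remains to show that $\comp$ is closed and surjective, and to read off the local statements.

\subsection{Finite generation}
For $Y\in\catK$, consider the bigraded $R$-module
\[M(Y)=\bigoplus_{n\geq0}M(Y)_n,\qquad M(Y)_n=\Hom^\sbull_\catK(\bbone,x^{\otimes n}\otimes Y).\]

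\begin{observation}
Let $f\in R$ be homogeneous of twist $t$. Its triangle gives exact sequences $M(Y)_n\xrightarrow{f}M(Y)_{n+t}\to M(Y\otimes\cone(f))_n$ for $n\geq0$. So there is an injection of $R$-modules
\begin{equation}\label{eq:koszul}
M(Y)_{\geq t}/fM(Y)\hookrightarrow M(Y\otimes\cone(f)).
\end{equation}
\end{observation}

\begin{lemma}\label{lem:finite}
If $k$ is Noetherian, every $M(Y)$ is finite over the subalgebra $R'=k[\iota_H\mid H\leq G]$ of $R$.
\end{lemma}
\begin{proof}
Suppose that $M(Y\otimes\cone(\iota_H))$ is finite over the Noetherian ring $R'$. By \eqref{eq:koszul}, so is $M(Y)_{\geq1}/\iota_HM(Y)$. Since $M(Y)_0=\rH_\sbull(Y^G)$ is finite over $k$, the quotient $M(Y)/\iota_HM(Y)$ is finite over $R'$. Lifts of its homogeneous generators generate $M(Y)$, by induction on the twist. Now start from $M(Y\otimes C_{\leq G})=0$, and remove the factors $\cone(\iota_H)$ one at a time.
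\end{proof}

\subsection{The image of a support}
Let $k$ be arbitrary again. For $X\in\catK$, let $\ann(X)\subseteq R$ be the annihilator of the coevaluation $\eta_X\in M(X\otimes X^*)$. Its homogeneous elements are those that kill $X$.

\begin{theorem}\label{thm:closed}
For every $X\in\catK$, we have
\[\comp(\supp(X))=\{\frakq\in\Proj(R)\mid\ann(X)\subseteq\frakq\}.\]
\end{theorem}
\begin{proof}
If $f$ kills $X$ and is invertible modulo $\catP$, then $X\in\catP$. This proves the inclusion from left to right.

Conversely, let $\frakq\in\Proj(R)$ contain $\ann(X)$, and suppose that $\supp(X)\cap\comp^{-1}(\frakq)$ is empty. This set is the intersection of $\supp(X)$, of the sets $\supp(\cone(f))$ for homogeneous $f\in\frakq$, and of the sets $\open(g)$ for homogeneous $g\notin\frakq$. The constructible topology is compact, so a finite subfamily has empty intersection. Multiplying its elements $g$ together, we obtain $f_1,\dots,f_r\in\frakq$ and $g\notin\frakq$ such that
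\[T=X\otimes\cone(f_1)\otimes\dots\otimes\cone(f_r)\in\langle\cone(g)\rangle.\]
Replace $g$ by a suitable multiple outside $\frakq$. By Recollection \ref{rec:tt}(b), and because $\frakq\in\Proj(R)$, we may assume that $g$ kills $T$ and has positive twist.

The complex $X$, cycles representing $g$ and the $f_i$, and a null-homotopy of $g\otimes T$ involve only finitely many elements of $k$. Replace $k$ by the subring they generate, and $\frakq$ by its preimage. The new $\frakq$ still contains $\ann(X)$ and the $f_i$, and it does not contain $g$. So we may assume that $k$ is Noetherian.

Localize homogeneously at $\frakq$. As $\ann(X)\subseteq\frakq$, we have $M(X\otimes X^*)_\frakq\neq0$. As $g$ becomes invertible, $(M(Y)_{\geq t})_\frakq=M(Y)_\frakq$ for all $Y$ and $t$. By Lemma \ref{lem:finite}, the graded Nakayama lemma and \eqref{eq:koszul},
\[M(Y)_\frakq\neq0\implies M(Y\otimes\cone(f_i))_\frakq\neq0.\]
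Applying this $r$ times gives $M(T\otimes X^*)_\frakq\neq0$. But $g$ annihilates $M(T\otimes X^*)$, a contradiction.
\end{proof}

\subsection{Conclusion}
We assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:A}]
(a) Theorem \ref{thm:inj} and the case $X=\bbone$ of Theorem \ref{thm:closed} show that $\comp$ is a continuous bijection onto $\Proj(R)$. It sends supports to closed subsets of $\Proj(R)$, by Theorem \ref{thm:closed}. Every closed set is an intersection of supports, and bijections preserve intersections. So $\comp$ is a homeomorphism onto the open subset $\Proj(R)$ of $\Spec^h(R)$.

(b) The $U(H)$ cover by Lemma \ref{lem:type}. By Recollection \ref{rec:tt}(c), the graded endomorphism ring of the unit in $\catK|_{U(H)}$ is the twist-zero part $\calO^\sbull(H)$ of $R[\iota_H^{-1}]$. Since $\iota_H$ is central of twist one, $R[\iota_H^{-1}]=\calO^\sbull(H)[\iota_H^{\pm1}]$. Together with (a), this gives homeomorphisms
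\[U(H)\xrightarrow{\sim}\{\frakq\in\Spec^h(R)\mid\iota_H\notin\frakq\}\xrightarrow{\sim}\Spec^h(\calO^\sbull(H)).\]
The composite is the untwisted comparison map, because $f$ and $f/\iota_H^n$ are invertible at the same points of $U(H)$.

A homogeneous element $a=f/\iota_H^n\in\calO^\sbull(H)$ of even degree defines the principal open $\open(f\iota_H)$. By Recollection \ref{rec:tt}(c) again, the presheaf $U\mapsto\End^\sbull_{\catK|_U}(\bbone)$ takes the value $\calO^\sbull(H)[a^{-1}]$ there, compatibly with restriction. These opens form a basis of $U(H)$. So the associated sheaf makes $U(H)$ the affine Dirac scheme of $\calO^\sbull(H)$.

(c) For local $k$, the singular subgroups are the $p$-subgroups, where $p$ is the characteristic of $k/\frakm$. The map $F_{\frakm,H}(\iota_K)$ goes from the unit to a complex whose homology has rank one and lies in degree $d_H-d_K$. It can be invertible only if $|K|=|H|$. In that case, \eqref{eq:top} shows that it is $\omega_H$ if $K=_GH$, and zero otherwise. Thus
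\begin{equation}\label{eq:separate}
\catM(\frakm;H)\in U(K)\iff K=_GH.
\end{equation}

Let $\catP$ have type $(\frakp,K)$. We claim that
\[\catM(\frakm;K)\subseteq\catM(\frakp;K)\subseteq\catP.\]
The second inclusion is Theorem \ref{thm:B} with $Y=0$. For the first, perform Construction \ref{cons:F} with coefficients in the local ring $k/\frakp$. It yields bounded complexes of finite free modules, and such a complex is contractible if it is acyclic modulo $\frakm$.

Hence every minimal prime has the form $\catM(\frakm;K)$. Conversely, let $\catP\subseteq\catM(\frakm;H)$, and choose $K$ as in the claim. Then $\cone(\iota_K)\in\catM(\frakm;K)\subseteq\catP\subseteq\catM(\frakm;H)$. By \eqref{eq:separate}, $K$ and $H$ are conjugate, so these three primes coincide. Therefore $\catM(\frakm;H)$ is minimal, that is, a closed point.
\end{proof}

\end{document}
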